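# Solitary water waves on bounded measurable currents: the global branch, a bound on the Froude number, and the limiting wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akers and Walsh constructed a global curve of solitary gravity waves on a Lipschitz shear current that is $C^{2,\alpha}$ near the bed and the surface. We construct such a curve on every measurable current whose relative speed is bounded above and away from zero. We prove that the speed on each streamline of these waves is smallest below the crest. We also bound the Froude number and the amplitude with no restriction on the vorticity. For continuous currents we obtain a limiting solitary wave. It has a stagnation point on the crest line or a vertical tangent on its surface.

## 1. Introduction

### 1.1 The problem

We work in the frame of the wave, with the flow going from left to right. The flux and the depth at infinity are scaled to $1$. Gravity is then $\mu=F^{-2}$, where $F$ is the Froude number. As in [AW], the relative current $U^*(y)$ at infinity is fixed, with $\int_0^1U^*\,dy=1$, and $F$ varies. We assume only that

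$$U^*\text{ is measurable},\qquad 0<U_-:=\operatorname{ess\,inf}U^*\le U_+:=\operatorname{ess\,sup}U^*<\infty. \tag{1.1}$$

Put $\Lambda=U_+/U_-$, and note that $U_-\le1\le U_+$.

The fluid occupies $\Omega=\{0<y<1+\eta(x)\}$. It has a Lipschitz stream function $\psi$, velocity $\mathbf u=(u,v)=(\partial_y\psi,-\partial_x\psi)$, and continuous pressure $P$. The free boundary Euler problem is

$$\begin{gathered}\operatorname{div}(\mathbf u\otimes\mathbf u)+\operatorname{grad}P=-\mu 1_\Omega e_2\quad\text{in }\mathcal D'(\{y>0\}),\\ \psi=0\text{ on }y=0,\qquad \psi=1,\ P=0\text{ on }\{y>0\}\setminus\Omega .\end{gathered}\tag{1.2}$$

Let $H$ be the inverse of $y\mapsto\int_0^yU^*$, and let $U=U^*\circ H=1/H'$. Following Dubreil-Jacotin, write the streamline $\{\psi=s\}$ as

$$y=h(x,s)=H(s)+\phi(x,s),\qquad (x,s)\in R=\mathbb R\times(0,1).$$

Then $\eta=\phi(\cdot,1)$. The velocity, the speed $q$ and the dynamic pressure $p=P+\mu(y-1)$ are

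$$u=\frac1{h_s},\qquad v=\frac{h_x}{h_s},\qquad q=\sqrt{u^2+v^2},\qquad p=\frac{U^2-q^2}2 .$$

Let $V=\{z\in H^1(R):z(\cdot,0)=0\}$. A **wave** is a pair $(\phi,\mu)$ such that $\mu>0$, $\phi\in V\setminus\{0\}$ is Lipschitz and even in $x$, $\operatorname{ess\,inf}h_s>0$, and

$$\iint_R(v\zeta_x+p\zeta_s)=\mu\int_{\mathbb R}\eta\,\zeta(\cdot,1)\qquad\text{for all }\zeta\in V. \tag{1.3}$$

This is the weak form of the height equation in [AW]. Lemma 4 shows that it implies (1.2).

A wave is **monotone** if $\phi_x\le0$ in $R^+=(0,\infty)\times(0,1)$. Its amplitude is $a=\eta(0)$. The critical value of $\mu$ is

$$\mu_c=F_{\rm cr}^{-2}=\Big(\int_0^1U^{-3}\,ds\Big)^{-1}.$$

### 1.2 Previous results

*Global branches.* Wheeler [W1] constructed large solitary waves on smooth currents. Chen, Walsh and Wheeler [CWW] proved that the branch approaches horizontal stagnation, meaning $\inf u\to0$. Akers and Walsh [AW] extended this to Lipschitz currents that are $C^{2,\alpha}$ near both boundaries. Sinambela [Si] treated two smooth layers separated by one interface. For unbounded vorticity, Martin and Matioc [MM] constructed small periodic waves with surface tension. In another direction, the branches in [HW] and [CWZ] are allowed to overhang, but require constant and analytic vorticity, respectively.

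*Upper bounds on $F$.* Wheeler [W2] bounded $F$ when $U^*(1)/U_-<2/\sqrt3$. Bounds for other restricted classes of vorticity appear in [KKL, L]. The bound for general vorticity in [CWW], which is used in [AW], degenerates as the wave approaches stagnation. It therefore leaves open that $F\to\infty$ along the branch.

*Limiting waves.* Amick and Toland [AT] obtained the highest irrotational solitary wave. For smooth vorticity, Kozlov and Lokharu [KL] obtain a highest solitary wave as one of several possible limits of periodic waves. They expect one to exist for favourable vorticity, in a parametrization different from ours. For sufficiently strong constant adverse vorticity, Lokharu and Wheeler [LW] obtain a solitary wave that stagnates on the bed.

### 1.3 New results

Let $X$ be the Banach space of even $\phi\in V$ with $\nabla\phi\in L^\infty$ and $\partial_x\nabla\phi,\ \partial_x^2\nabla\phi\in L^2$.

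**Theorem 1.** Assume (1.1). There is a continuous curve of monotone waves $(\phi(t),\mu(t))\in X\times(0,\mu_c)$, $0<t<\infty$, which admits local analytic reparametrizations and has the following properties.

- **(a)** $(\phi,\mu)\to(0,\mu_c)$ as $t\to0$, and $\operatorname{ess\,inf}u\to0$ as $t\to\infty$.
- **(b)** For $0<s\le1$ we have $\phi>0$, and $\phi_x<0$ when $x>0$.
- **(c)** $p_x<0$ in $R^+$, so the speed on each streamline is smallest on the crest line $x=0$. Also $\sup|h_x|=\sup|\eta'|$.
- **(d)** $h_x,p\in W^{1,\nu}(R)$ for $2\le\nu<\infty$, and $(u,v)\to(U,0)$ uniformly in $s$ as $|x|\to\infty$.

Unbounded vorticity and infinitely many vortex sheets are allowed. If $U^*$ is Lipschitz, (d) gives $u,v\in C^{0,\alpha}_{\rm b}$ and $\eta\in C_{\rm b}^{1,\alpha}$ for every $\alpha<1$. Thus Theorem 1 contains the main theorem of [AW].

**Theorem 2.** Assume (1.1). Every monotone wave satisfies

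$$F_{\rm cr}<F\le71\Lambda^6,\qquad a\le1600\pi\Lambda^{10},\qquad \int_{\mathbb R}\frac{\eta^3}{(1+\eta)^2}\,dx\le8\Lambda^2a .$$

On a smooth current, every classical solitary wave with $\inf u>0$ is supercritical, symmetric, monotone and exponentially decaying [KLW, W1, H]. Theorem 2 therefore applies to all of them.

**Theorem 3.** Assume in addition that $U^*\in C[0,1]$. Every sequence $t_n\to\infty$ has a subsequence along which $\mu$ converges in $(0,\mu_c)$, $\eta$ converges a.e., and $(\psi,P)$ converges locally uniformly. The limit solves (1.2) and is a solitary wave in the following sense:

- $\eta$ is even, nonincreasing in $|x|$, and not a.e. zero;
- $\mathbf u$ is continuous in $\Omega$, and $|\mathbf u|$ extends continuously to $\overline\Omega$;
- $\eta\to0$ and $\mathbf u-(U(\psi),0)\to0$ uniformly in $\Omega$ as $|x|\to\infty$.

Moreover, one of the following holds.

- **(i)** $|\mathbf u|$ vanishes at a point of $\overline\Omega\cap\{x=0\}$.
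- **(ii)** $\inf_\Omega|\mathbf u|>0$, and the free surface is a $C^{1,\alpha}$ curve, for some $\alpha>0$, with a vertical tangent at some point.

If $U^*$ is nonincreasing (favourable vorticity), then $|\mathbf u|$ vanishes at the crest.

To my knowledge, the upper bounds in Theorem 2, the monotonicity of $p$ in Theorem 1(c), and Theorem 3 are new even for general smooth currents. The constants are not sharp. I do not decide whether (ii) occurs, and I do not exclude vertical segments in the limiting surface.

*Sources of the ideas.* The use of the divergence form for nonsmooth data follows [ATu, CS]. The long-wave rescaling goes back to [FH], and the continuation theorem is that of [CWW]. Inequality (3.5) is a form of Wheeler's identity [W2]. The elliptic equation for the flow angle is used for smooth flows in [HN]. The last step of Section 8 adapts an argument of Varvaruca [V].

## 2. Basic estimates

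Subscripts and $\nabla$ refer to the variables $(x,s)$. The gradient in $(x,y)$ is $D=(D_1,D_2)=(\partial_x-v\partial_s,\ u\partial_s)$, and $dx\,dy=h_s\,dx\,ds$. We write $\|\cdot\|$ for the $L^2$ norm, $R_\ell=R\cap\{|x|<\ell\}$, and $w=\phi_x$. Constants may depend on $U$.

Set

$$L(s,\xi)=\frac{\xi_1^2+U^2\xi_2^2}{2(U^{-1}+\xi_2)},\qquad b=\partial_\xi L .$$

Suppressing $s$, we have $(v,p)=b(\nabla\phi)$ and

$$A:=\partial_\xi b(\nabla\phi)=\begin{pmatrix}h_s^{-1}&-wh_s^{-2}\\-wh_s^{-2}&(1+w^2)h_s^{-3}\end{pmatrix},\qquad A_0:=\partial_\xi b(0)=\begin{pmatrix}U&0\\0&U^3\end{pmatrix}.$$

A symmetric matrix field is *elliptic* if its eigenvalues lie between two positive constants. A *$K$-wave* is a wave with $\mu,|w|,h_s,1/h_s\le K$. If each of $\phi,\tilde\phi$ is zero or a translate of a $K$-wave, then

$$b(\nabla\phi)-b(\nabla\tilde\phi)=M\nabla(\phi-\tilde\phi). \tag{2.1}$$

Here $M$ is the average of $\partial_\xi b$ over the segment between the two gradients. It is elliptic with constants depending on $K$.

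For elliptic $M$ and $z,\zeta\in V$, put

$$B_{M,\mu}(z,\zeta)=\iint M\nabla z\cdot\nabla\zeta-\mu\int z(\cdot,1)\zeta(\cdot,1).$$

On each vertical segment, $z(x,1)^2\le\mu_c^{-1}\int U^3z_s^2\,ds$ and $z(x,1)^2=2\int zz_s\,ds$. These give, respectively,

$$B_{A_0,\mu}(z,z)\ge\iint Uz_x^2+(1-\mu/\mu_c)U^3z_s^2, \tag{2.2}$$

$$\|z\|_{H^1}^2\le CB_{M,\mu}(z,z)+C'\|z\|^2. \tag{2.3}$$

Suppose that $\mu\le\mu_c-\delta$, and that $|M-A_0|$ is sufficiently small, in terms of $\delta$, for $|x|\ge\ell$. Using the first trace bound for $|x|\ge\ell$ and the second for $|x|<\ell$ gives

$$\|z\|_{H^1}^2\le CB_{M,\mu}(z,z)+C'\|z\|_{L^2(R_\ell)}^2. \tag{2.4}$$

**Lemma 4.** For a $K$-wave we have $w\in V$, $p\in H^1(R)$, and

$$B_{A,\mu}(w,\cdot)=0,\qquad(-p_s,p_x)=(v_x,p_x)=A\nabla w,\qquad p(\cdot,1)=\mu\eta. \tag{2.5}$$

There are $\alpha,C>0$, depending on $K$, such that for every $x_0$, with $Q_j=R\cap\{|x-x_0|<j\}$,

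$$\|w\|_{C^\alpha(Q_1)}+\|p\|_{C^\alpha(Q_1)}+\|\nabla\phi\|_{L^\infty(Q_1)}\le C\|\phi\|_{L^2(Q_4)}. \tag{2.6}$$

The wave solves (1.2). If it is monotone, it satisfies Theorem 1(b).

*Proof.* By (2.1) and (2.3), the difference quotients of $\phi$ in $x$ are bounded in $H^1$. Hence $w\in V$, and we may differentiate (1.3) in $x$. Equation (1.3) also gives $p_s=-v_x$ and the boundary value of $p$. This proves (2.5).

Write the boundary term of $B_{M,\mu}$ as $\mu\iint(z\zeta)_s$. Reflect a solution of $B_{M,\mu}(z,\cdot)=0$ oddly across $s=0$ and evenly across $s=1$. It then solves a homogeneous divergence form elliptic equation with bounded coefficients in a wider strip. This applies to $w$, and to $\phi$ by (2.1).

Caccioppoli's inequality and Meyers' estimate [M] give, for some $\nu>2$,

$$\|\nabla\phi\|_{L^2(Q_2)}\le C\|\phi\|_{L^2(Q_4)},\qquad\|w\|_{W^{1,\nu}(Q_1)}\le C\|w\|_{L^2(Q_2)}.$$

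Since $|p|\le C|\nabla\phi|$ and $|\nabla p|\le C|\nabla w|$, we obtain the Hölder bounds in (2.6). The remaining bound follows from

$$h_s=\sqrt{\frac{1+w^2}{U^2-2p}},\qquad U^2-2p\ge K^{-2}. \tag{2.7}$$

This formula also shows that $\nabla\phi$ is $C^\alpha$ in $x$, uniformly in $s$. By (2.6), $\nabla\phi\to0$ uniformly as $|x|\to\infty$.

Changing variables in the weak formulation gives $\operatorname{div}(\mathbf u\otimes\mathbf u)=1_\Omega\,u\,(u_x,v_x)$. Also

$$Dp=(p_x-vp_s,\ up_s)=-u\,(u_x,v_x).$$

The function $P=1_\Omega(p-\mu(y-1))$ is continuous and locally $H^1$. Thus (1.2) holds.

For a monotone wave, Harnack's inequality for the reflected equation gives $w<0$ for $x>0$, $0<s\le1$. Integrating from $x=+\infty$ gives $\phi>0$. ∎

Let $\theta=\arctan w$ be the flow angle, and let $S=\sin\theta$. We have $v=qS$, $h_s=1/(q\cos\theta)$ and $q_x=-p_x/q$. The equations $p_s=-v_x$ and $w_s=(h_s)_x$ become

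$$p_s=\frac Sq\,p_x-qS_x,\qquad S_s=\frac{1-S^2}{q^3}\,p_x+\frac Sq\,S_x. \tag{2.8}$$

In physical variables this reads

$$Dp=q^2\,(D_2\theta,\,-D_1\theta). \tag{2.9}$$

No derivative of $U$ appears in these equations.

Put $J(f,g)=f_sg_x-f_xg_s=h_s(D_2f\,D_1g-D_1f\,D_2g)$. If $f\in V$, $g\in H^1(R)$ and $g(\cdot,1)\in H^1(\mathbb R)$, then

$$\iint J(f,g)=\int f(\cdot,1)\,\partial_xg(\cdot,1). \tag{2.10}$$

This is integration by parts for smooth $f$ of bounded support, and follows in general by density.

The next lemma replaces the Hopf and Serrin boundary lemmas.

**Lemma 5.** Suppose $g_n\to g$ in $L^2(R)$, with $g<0$ a.e. in $R^+$. Suppose that $\zeta_n=g_n^+1_{R^+}\in H^1(R)$ satisfies $\|\zeta_n\|_{H^1}\le C\|\zeta_n\|_{L^2(R_\ell)}$, with $C,\ell$ fixed. Then $\zeta_n=0$ for large $n$.

*Proof.* The measure $e_n$ of $\{\zeta_n>0\}\cap R_\ell$ tends to zero, and $\|\zeta_n\|_{L^2(R_\ell)}\le e_n^{1/4}\|\zeta_n\|_{L^4}\le Ce_n^{1/4}\|\zeta_n\|_{H^1}$. ∎

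## 3. A priori bounds

Define $\Phi(s)=\mu_c\int_0^sU^{-3}$. Then $\Phi(1)=1$ and $U^3\Phi'=\mu_c$.

**Lemma 6.** Every monotone wave satisfies

$$0\le p\le\mu a\le\tfrac12U_+^2,\qquad q\le U,\qquad\phi_s\ge0,\qquad\sup|w|=\sup|\eta'|, \tag{3.1}$$

$$\int_\Omega q^{-2}|Dp|^2\,dx\,dy\le\pi\mu a, \tag{3.2}$$

$$\int_0^1\frac{U^2\phi_s^2-w^2}{h_s}\,ds=\mu\eta^2\qquad\text{for every }x, \tag{3.3}$$

$$U_-^2\int\frac{\eta^3}{(1+\eta)^2}\le\iint\frac{U^2\phi_s^3}{h_s^2}\le4\iint\frac{w^2}{h_s}\le8U_+a. \tag{3.4}$$

Moreover, $m(x)=\int_0^1v\Phi\,ds$ belongs to $H^1(\mathbb R)$ and satisfies

$$m'\le(\mu_c-\mu)\eta-\mu_c\int_0^1\frac{\phi_s^2}{h_s}\,ds. \tag{3.5}$$

*Proof.* Monotonicity gives $0\le\eta\le a$. By (2.5),

$$J(w,p)=A\nabla w\cdot\nabla w\ge c\,(|\nabla w|^2+|\nabla p|^2).$$

Apply (2.10) to the pairs $(w,p^-)$, $(w,(p-\mu a)^+)$ and $((w-\sup|\eta'|)^+,p)$. In each case the boundary integral vanishes, so the truncated function is zero. Since $w$ is odd, this gives the last assertion of (3.1), as well as $0\le p\le\mu a$.

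It follows that $u\le q\le U$, and so $\phi_s=1/u-1/U\ge0$. Also $\mu a=p(0,1)\le U_+^2/2$. This proves (3.1). In particular $0\le\phi\le\eta$, $a>0$, and $\iint|w|\le2a$.

By (2.9) and (2.10), the left side of (3.2) equals

$$\iint J(\theta,p)=\mu\int\theta(\cdot,1)\,\eta'\le\mu\cdot\frac\pi2\cdot2a .$$

Next, (2.5) gives

$$\frac d{dx}\int_0^1(L-wv)\,ds=\int_0^1(pw)_s\,ds=\mu\eta\eta'.$$

Integrating from infinity gives (3.3), which is conservation of flow force.

We have $b(\nabla\phi)\cdot\nabla\phi=2L-L\phi_s/h_s$. Take $\zeta=\phi$ in (1.3) and compare with the integral of (3.3) over $x$. The result is

$$\iint L\phi_s/h_s=2\iint w^2/h_s .$$

Since $\phi_s\ge0$, this gives the middle inequality of (3.4). The last inequality follows from $w^2/h_s=|v||w|\le U_+|w|$. The first is Hölder's inequality in $s$, because $\int\phi_s\,ds=\eta$ and $\int h_s\,ds=1+\eta$.

Finally, (2.5) gives

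$$m'=\int_0^1p\Phi'\,ds-\mu\eta=(\mu_c-\mu)\eta-\mu_c\int_0^1(\phi_s-U^{-3}p)\,ds .$$

Now $p\le\frac12(U^2-u^2)\le U(U-u)=U^2\phi_s/h_s$. Hence $\phi_s-U^{-3}p\ge\phi_s^2/h_s$, which proves (3.5). ∎

**Proof of Theorem 2.** If $\mu\ge\mu_c$, then (3.5) gives $m'\le0$. Since $m\in L^2$, this forces $m=0$, and then $\phi=0$. Hence $F>F_{\rm cr}$. The integral bound follows from (3.4).

To bound $a$, we use that a very tall wave is thin by (3.4). The pressure drop across it is then too large for (3.2).

Put $d=a/(2\Lambda^2)$, so that $\mu d\le U_-^2/4$. If $d<8/U_-$, then $a<16\Lambda^3$. So assume $d\ge8/U_-\ge8$, and let

$$G=\{(x,y)\in\Omega:\ x>0,\ d/2<y-1<d\}.$$

Each horizontal section of $G$ runs from the crest line to the surface. At the surface end, $p=\mu(y-1)\le U_-^2/4$. On the crest line,

$$p=\tfrac12(U+u)(U-u)\ge\tfrac12U_-(U_--u),\qquad\int_0^{1+a}u\,dy=1.$$

Consequently

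$$\int_G|Dp|\ge\frac{dU_-^2}8-\frac{U_-}2\ge\frac{dU_-^2}{16}.$$

Where $\eta>d/2$ we have $\eta/(1+\eta)\ge4/5$. Thus (3.4) and symmetry give $|G|\le25U_+a/(4U_-^2)$. By (3.1) and (3.2), $\int_G|Dp|^2\le\pi U_+^4/4$. The Cauchy–Schwarz inequality now yields

$$d^2\le400\pi\,a\,U_+^5/U_-^6\le400\pi\Lambda^6a .$$

That is, $a\le1600\pi\Lambda^{10}$.

At $x=0$, (3.3) and Cauchy–Schwarz give $\mu a^2\ge U_-^2a^2/(1+a)$. Hence $F^2\le\Lambda^2(1+a)\le71^2\Lambda^{12}$. ∎

## 4. The operator equation

Let $|f|_2=\sum_{j=0}^2\|\partial_x^jf\|$. Let $\mathcal A$ be the space of functions on $R$ with finite norm $\|f\|_{\mathcal A}=\|f\|_\infty+|f|_2$. Integration by parts in $x$ gives

$$\|f_x\|^2\le\|f\|\,\|f_{xx}\|,\qquad\|f_x\|_{L^4}^2\le3\|f\|_\infty\|f_{xx}\|. \tag{4.1}$$

Hence $\mathcal A$ is a Banach algebra, up to an equivalent norm, and $L^\infty(0,1)$ acts on it by multiplication.

Suppose $g(s,0)=0$ and the first two $\xi$-derivatives of $g(s,\xi)$ are bounded on the segments from $0$ to the values of $f$. Then (4.1) also gives

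$$|g(\cdot,f)|_2\le C(1+\|f\|_\infty)\,|f|_2. \tag{4.2}$$

If $f_s=g_x$, then for every $\delta>0$,

$$\|f\|_\infty\le\delta\,(|f|_2+|g|_2)+C_\delta(\|f\|+\|g\|). \tag{4.3}$$

Indeed, $|f(x,s)|\le\int_0^1(|f|+|g_x|)\,ds'$. Apply $\|k\|_{C^1(\mathbb R)}\le\delta\|k\|_{H^2}+C_\delta\|k\|_{L^2}$ on each horizontal line.

Let $\mathcal Z$ consist of the $f=(f_1,f_2)\in\mathcal A^2$ with $f_1$ odd and $f_2$ even in $x$. Then $X=\{\phi\in V:\nabla\phi\in\mathcal Z\}$. Let $Y$ be the quotient of $\mathcal Z$ by the closed subspace of those $f$ with $\iint f\cdot\nabla\zeta=0$ for all $\zeta\in V$. Define

$$\mathcal U=\{\phi\in X\setminus\{0\}:\operatorname{ess\,inf}h_s>0\},\qquad\mathcal F(\phi,\mu)=\big[\,b(\nabla\phi)-\mu(0,\eta)\,\big]\in Y.$$

Since $\int\eta\,\zeta(\cdot,1)=\iint\eta\,\zeta_s$, the equation $\mathcal F=0$ is (1.3).

The map $\mathcal F$ is analytic on $\mathcal U\times\mathbb R$. To see this, note that $1/h_s-U\in\mathcal A$ by (4.2), and expand $1/(h_s+f)$ in a geometric series.

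**Lemma 7.** At every wave in $X\times(0,\mu_c)$, the operator $\mathcal F_\phi:X\to Y$ is Fredholm of index zero.

*Proof.* For $0\le\tau\le1$, let $M=(1-\tau)A_0+\tau A$. Let $\mathcal L_\tau:X\to Y$ be the operator given by $B_{M,\mu}$, so that $\mathcal L_1=\mathcal F_\phi$. Suppose $z\in X$ and $\mathcal L_\tau z=[f]$, and put $Z=\nabla z$.

By Lemma 4, estimate (2.4) applies. It gives $\|Z\|\le C(\|f\|+\|z\|_{L^2(R_\ell)})$. Differentiating twice in $x$ gives

$$B_{M,\mu}(z_{xx},\zeta)=\iint(f_{xx}-2M_xZ_x-M_{xx}Z)\cdot\nabla\zeta .$$

Here $M_x\in L^4$ and $M_{xx}\in L^2$. By (2.3), (4.1) and Young's inequality,

$$|Z|_2\le C(\|Z\|+\|Z\|_\infty+|f|_2).$$

Put $g=MZ-f$. Then

$$\partial_sZ_1=\partial_xZ_2,\qquad\partial_sg_2=-\partial_xg_1,\qquad Z_2=(g_2+f_2-M_{21}Z_1)/M_{22}. \tag{4.4}$$

So (4.3) gives $\|Z\|_\infty\le\delta\|Z\|_{\mathcal A}+C_\delta(\|Z\|+\|f\|_{\mathcal A})$ for any $\delta>0$. Combining these estimates,

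$$\|z\|_X\le C\big(\|\mathcal L_\tau z\|_Y+\|z\|_{L^2(R_\ell)}\big).$$

The restriction map $X\to L^2(R_\ell)$ is compact. Hence each $\mathcal L_\tau$ is semi-Fredholm, with index independent of $\tau$.

For $\tau=0$, (2.2) gives a unique solution $z\in V$ for each $f\in\mathcal Z$, and it is even. The coefficients do not depend on $x$, so $|Z|_2<\infty$. Then (4.3) and (4.4) give $Z\in L^\infty$. Thus $\mathcal L_0$ is invertible. ∎

## 5. Small waves

Write

$$\mu=\mu_c-\epsilon^2,\qquad\phi(x,s)=\epsilon^2z(\epsilon x,s),\qquad W=\nabla_\epsilon z:=(\epsilon z_x,z_s).$$

Thus $\nabla\phi=\epsilon^2W(\epsilon x,s)$. Define

$$E_\epsilon(z,\zeta)=\epsilon^{-2}\Big(\iint A_0\nabla_\epsilon z\cdot\nabla_\epsilon\zeta-\mu\int z(\cdot,1)\zeta(\cdot,1)\Big).$$

Decompose $z=k(x)\Phi(s)+\chi$ with $k=z(\cdot,1)$, so that $\chi$ vanishes at $s=0$ and $s=1$. Since $U^3\Phi'=\mu_c$,

$$E_\epsilon(z,z)=\iint Uz_x^2+\int k^2+\epsilon^{-2}\iint U^3\chi_s^2. \tag{5.1}$$

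For $f\in L^2(R)^2$, let $T_\epsilon f=\nabla_\epsilon z$, where $z\in V$ solves $E_\epsilon(z,\zeta)=\iint f\cdot\nabla_\epsilon\zeta$ for all $\zeta\in V$. Put

$$\beta=\int_0^1U\Phi^2\,ds,\qquad\mathcal R=(1-\beta\partial_x^2)^{-1},\qquad T_0f=\Big(0,\ \Phi'\,\mathcal R\!\int_0^1f_2\Phi'\,ds\Big).$$

**Lemma 8.** The operator norm of $T_\epsilon-T_0$ is $O(\epsilon)$ for each of the norms $\|\cdot\|$, $|\cdot|_2$ and $\|\cdot\|_{\mathcal A}$.

*Proof.* Taking $\zeta=z$ and using (5.1) gives

$$\|z_x\|+\|k\|+\epsilon^{-1}\|\chi_s\|\le C\|f\|.$$

Hence $\tilde k=\beta^{-1}\int U\Phi z\,ds$ satisfies $\|\tilde k-k\|\le C\epsilon\|f\|$. Testing with functions $\zeta=c(x)\Phi(s)$ gives

$$-\beta\tilde k''+k=\int_0^1f_2\Phi'\,ds-\epsilon\,\partial_x\int_0^1f_1\Phi\,ds .$$

Therefore $\|k-\mathcal R\int f_2\Phi'\,ds\|\le C\epsilon\|f\|$. Since $T_\epsilon f=(\epsilon z_x,\ k\Phi'+\chi_s)$, the $L^2$ estimate follows. All these operations commute with $\partial_x$, so the same bounds hold for $|\cdot|_2$.

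By (4.3), $\|z_x\|_\infty\le C|f|_2$. Next let $g=U^3(T_\epsilon f-T_0f)_2-\epsilon^2f_2$. Since $U^3(T_0f)_2$ does not depend on $s$, the equation for $z$ gives

$$g_s=-\partial_x(\epsilon^2Uz_x-\epsilon^3f_1).$$

By (4.3) again, $\|g\|_\infty\le C\epsilon|f|_2$. This proves the estimate in $\mathcal A$. ∎

Let $N(\xi)=A_0\xi-b(\xi)$ and $N_\epsilon(\xi)=\epsilon^{-4}N(\epsilon^2\xi)$. Equation (1.3) is equivalent to

$$W=T_\epsilon N_\epsilon(W). \tag{5.2}$$

As $\epsilon\to0$, $N_\epsilon$ converges in $C^1$ on bounded subsets of $\mathcal Z$ to the quadratic part $N_0$ of $N$. We have $N_0(0,\xi_2)=(0,\frac32U^4\xi_2^2)$. So at $\epsilon=0$, equation (5.2) says

$$W=(0,k\Phi'),\qquad k-\beta k''=\gamma k^2,\qquad\gamma=\tfrac32\int_0^1U^4(\Phi')^3\,ds .$$

The only nonzero even solution in $H^2$ is

$$k_0=\frac3{2\gamma}\operatorname{sech}^2\frac x{2\sqrt\beta}.$$

Put $W_0=(0,k_0\Phi')$.

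The range of $T_0$ on $\mathcal Z$ lies in the closed subspace $\{(0,k\Phi'):k\in H^2\text{ even}\}$. On that subspace, $I-T_0N_0'(W_0)$ acts as $k\mapsto k-2\gamma\mathcal R(k_0k)$. This is a compact perturbation of the identity. It is injective, because the decaying solutions of the linearized ODE are multiples of the odd function $k_0'$. Hence $I-T_0N_0'(W_0)$ is invertible on $\mathcal Z$.

By the contraction principle, there is an open ball $\mathcal B\subset\mathcal Z$ about $W_0$ in which (5.2) has exactly one solution $W_\epsilon$ for each small $\epsilon$. Moreover $W_\epsilon\to W_0$, and the linearization at $W_\epsilon$ is invertible. Let $\phi_\epsilon$ be the corresponding wave.

**Proposition 9.** For small $\epsilon_0$, the set $\mathcal C_{\rm loc}=\{(\phi_\epsilon,\mu_c-\epsilon^2):0<\epsilon<\epsilon_0\}$ is a continuous curve of monotone waves. Along it $\mathcal F_\phi$ is invertible, and $\|\phi_\epsilon\|_X=O(\epsilon^{3/2})$.

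*Proof.* The norm bound follows from the scaling. The operator $\mathcal F_\phi$ is injective, and so is invertible by Lemma 7.

For $\epsilon'$ near $\epsilon$, the implicit function theorem gives solutions that tend to $\phi_\epsilon$ in $X$ as $\epsilon'\to\epsilon$. Their rescaled gradients are $(\epsilon/\epsilon')^2W_\epsilon(\epsilon x/\epsilon',s)+o(1)$. Dilations close to the identity have norm close to $1$ on $\mathcal Z$, and they move $W_0$ continuously. So these gradients lie in $\mathcal B$, and the solutions equal $\phi_{\epsilon'}$. This proves continuity.

For monotonicity, note that

$$g_\epsilon:=\partial_xz_\epsilon=\int_0^s\partial_x(W_\epsilon)_2\,ds'\to k_0'\Phi\quad\text{in }L^2.$$

Since $g_\epsilon$ is odd, $\zeta=g_\epsilon^+1_{R^+}$ belongs to $V$. Write $\zeta=k\Phi+\chi$, and test the rescaled equation $B_{A,\mu}(w,\cdot)=0$ with $\zeta$. We have $|A-A_0|\le C\epsilon^2|W_\epsilon|$ and $|W_\epsilon|\le Ck_0+o(1)$. Therefore

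$$E_\epsilon(\zeta,\zeta)\le C\iint|W_\epsilon|\,|\nabla_\epsilon\zeta|^2\le C\iint k_0\zeta^2+o(1)\,E_\epsilon(\zeta,\zeta).$$

The second inequality uses (5.1) and $k^2\le C\int(\zeta^2+\chi_s^2)\,ds$.

Since $E_\epsilon(\zeta,\zeta)\ge c\|\zeta\|_{H^1}^2$ and $k_0$ decays, we get $\|\zeta\|_{H^1}\le C\|\zeta\|_{L^2(R_\ell)}$ for a fixed $\ell$. Lemma 5 gives $\zeta=0$ for small $\epsilon$. ∎

## 6. Compactness and uniqueness

Let $\mathcal M_K$ be the set of monotone waves with $\phi\in X$ and $h_s\le K$. By (3.1), they satisfy $h_s\ge1/U_+$ and $|w|=|v|h_s\le U_+K$. By Theorem 2, $\mu$ is bounded above and away from zero. So Lemma 4 applies uniformly on $\mathcal M_K$. Constants in this section may depend on $K$.

**Proposition 10.** For each $\delta>0$, the set $\mathcal M_K\cap\{\mu\le\mu_c-\delta\}$ is a compact subset of $\mathcal U\times(0,\mu_c)$.

*Proof.* Take a sequence $(\phi_n,\mu_n)$ in this set, and put $Z_n=\nabla\phi_n$. Theorem 2 and monotonicity give

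$$0\le\phi_n\le\eta_n\le C|x|^{-1/3}. \tag{6.1}$$

By (2.6), $Z_n\to0$ as $|x|\to\infty$, uniformly in $n$ and $s$. By (2.6), (2.7) and Arzelà–Ascoli, we may assume that $\mu_n$ converges and that $\phi_n$ and $Z_n$ converge uniformly.

Estimate (2.4) holds uniformly for the matrices in (2.1). Applied to $\phi_n$, it bounds $\phi_n$ in $H^1$. Applied to $\phi_n-\phi_j$, it shows that $Z_n$ is Cauchy in $L^2$. The limit is not zero. Otherwise $B_{M,\mu_n}$, with $M$ taken from (2.1) for $\phi_n$ and $0$, would be coercive for large $n$, forcing $\phi_n=0$.

It remains to control two derivatives in $x$. Drop the index $n$. By (2.3) and (2.5), $\|Z_x\|\le C$. Also

$$B_{A,\mu}(\phi_{xx},\zeta)=-\iint\partial_\xi^2b(Z)[Z_x,Z_x]\cdot\nabla\zeta. \tag{6.2}$$

Hence $\|Z_{xx}\|\le C(1+\|Z_x\|_{L^4}^2)$.

Let $Z^\rho$ be the mollification of $Z$ in $x$ at scale $\rho$. Since $Z$ is uniformly $C^\alpha$ in $x$, (4.1) gives

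$$\|Z_x\|_{L^4}^2\le2\|Z_x^\rho\|_{L^4}^2+12\|Z-Z^\rho\|_\infty\|Z_{xx}\|\le C_\rho+C\rho^\alpha\|Z_{xx}\|.$$

A small fixed $\rho$ yields $\|Z_{xx}\|\le C$.

By (4.1), $\partial_xZ_n$ is now Cauchy in $L^2\cap L^4$. Subtracting two copies of (6.2) and using (2.3) shows that $\partial_x^2Z_n$ is Cauchy in $L^2$. ∎

**Proposition 11.** For each $K$ there is $\delta>0$ such that $\mathcal M_K\cap\{\mu>\mu_c-\delta\}\subset\mathcal C_{\rm loc}$.

*Proof.* Take any sequence in $\mathcal M_K$ with $\mu=\mu_c-\epsilon^2$ and $\epsilon\to0$. It suffices to show that a subsequence of the rescaled gradients $W$ converges to $W_0$ in $\mathcal Z$.

*Step 1: $\|W\|_\infty\le C$.* Let $e(x)=\int_0^1\phi_s^2\,ds$. Since $\eta^2\le e$, inequality (3.5) gives $m'\le C\epsilon^4-ce$.

For $x>0$, the function $-m$ is comparable to $\int_0^1s|w|\,ds$. Since $m(0)=0$, we have $\int_0^\infty mm'=0$. Multiplying the inequality by $-m$ and integrating gives

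$$\iint_{R^+}s|w|\,e\le C\epsilon^4\iint_{R^+}s|w|.$$

Now $se\ge\phi^2$ and $|w|=-\phi_x$. Therefore

$$\tfrac13\int_0^1\phi(0,s)^3\,ds\le C\epsilon^4\int_0^1\phi(0,s)\,ds .$$

So $\|\phi(0,\cdot)\|_{L^3}\le C\epsilon^2$. Monotonicity and (2.6) give $\|\nabla\phi\|_\infty\le C\epsilon^2$.

*Step 2: $|W|_2\le C$.* Note that $|T_0f|_2\le C\|f\|$. By (5.2), (4.2) and Lemma 8, $|W|_2\le C\|W\|+C\epsilon|W|_2$. Hence $|W|_2\le C\|W\|$.

By (2.2) and the middle inequality of (3.4),

$$c\epsilon^2\|\nabla\phi\|^2\le B_{A_0,\mu}(\phi,\phi)=\iint N(\nabla\phi)\cdot\nabla\phi\le C\iint|\nabla\phi|^3\le C\|w\|^2\le Ca\|w\|_\infty .$$

Here $\|\nabla\phi\|^2=\epsilon^3\|W\|^2$ and $a\le C\epsilon^2$. Also

$$\|w\|_\infty\le\epsilon^3\sup_x\int_0^1|\partial_xW_2|\,ds\le C\epsilon^3|W|_2 .$$

Thus $\|W\|^2\le C|W|_2\le C\|W\|$, and $W$ is bounded in $\mathcal Z$.

*Step 3: convergence.* By (5.2), $\|W\|\le C\|W\|_\infty\|W\|$, so $\|W\|_\infty\ge c$. Also $W=T_0N_0(W)+o(1)$ in $\mathcal Z$. With $k=\int_0^1W_2\,ds$, the rescaled surface profile, this gives

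$$W=(0,k\Phi')+o(1)\ \text{ in }\mathcal Z,\qquad k=\gamma\mathcal R(k^2)+o(1)\ \text{ in }H^2.$$

The functions $k$ are even, nonincreasing in $|x|$, and bounded in $H^2$. Hence $0\le k\le C|x|^{-1/2}$, and a subsequence converges in $L^4$. By the last equation it converges in $H^2$. The limit is a nonzero even solution of $k-\beta k''=\gamma k^2$, so it is $k_0$. ∎

## 7. Proof of Theorem 1

We use the following theorem of Chen, Walsh and Wheeler [CWW, Section 6], which is also quoted in [AW, Appendix A.3]. We state it with their parameter equal to $\mu_c-\mu$.

> Let $\mathcal U\subset X$ be open with $0\in\partial\mathcal U$. Let $\mathcal F:\mathcal U\times(0,\mu_c)\to Y$ be analytic, with $\mathcal F_\phi$ Fredholm of index zero at every zero of $\mathcal F$. Let $\mathcal C_{\rm loc}$ be a continuous curve of zeros, parametrized by $\mu$ near $\mu_c$, along which $\mathcal F_\phi$ is invertible and $\phi\to0$ as $\mu\to\mu_c$.
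>
> Then $\mathcal C_{\rm loc}$ is the initial arc of a continuous curve of zeros $(\phi(t),\mu(t))$, $0<t<\infty$. This curve admits local analytic reparametrizations and lies outside $\mathcal C_{\rm loc}$ for large $t$. Put
> $$\mathcal N=\|\phi\|_X+\operatorname{dist}(\phi,\partial\mathcal U)^{-1}+\mu^{-1}+(\mu_c-\mu)^{-1}.$$
> Either $\mathcal N(t)\to\infty$ as $t\to\infty$, or there are $t_n\to\infty$ such that $\mathcal N(t_n)$ is bounded and $\phi(t_n)$ has no convergent subsequence.

Lemma 7 and Proposition 9 verify the hypotheses.

**Monotonicity and (b).** The set of $t$ for which the wave is monotone is closed and nonempty. Let $t_n$ tend to a point of this set, and put $\zeta_n=w_n^+1_{R^+}$. Then $B_{A_n,\mu_n}(\zeta_n,\zeta_n)=0$. Since $A_n$ converges uniformly, (2.4) holds with fixed constants for large $n$. By Lemmas 4 and 5, $\zeta_n=0$ for large $n$.

So the set is also open, and every wave on the curve is monotone. Lemma 4 gives (b).

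**Part (a).** The limit as $t\to0$ is given by Proposition 9. Proposition 10 excludes the second alternative of the continuation theorem, so $\mathcal N(t)\to\infty$.

Suppose $h_s\le K$ along some sequence $t_n\to\infty$. These waves eventually lie outside $\mathcal C_{\rm loc}$. By Propositions 11 and 10 they lie in a compact subset of $\mathcal U\times(0,\mu_c)$, on which $\mathcal N$ is bounded. This is a contradiction. Hence $\operatorname{ess\,inf}u=1/\|h_s\|_\infty\to0$.

**Part (d).** Put $r=p_x$. We have $w_x\in V$. Also $r\in H^1$, because $p,v\in\mathcal A$ and $r_s=-v_{xx}$. By (2.5), $|\nabla w|+|\nabla p|\le C(|w_x|+|r|)$. Sobolev's inequality and (2.6) give (d).

**Part (c).** The assertion about slopes is in (3.1). For the assertion about $r=p_x$, we derive a linear homogeneous equation for $r$.

Let $\kappa=S_x$, the curvature of the streamlines, and let $\omega=|\nabla w|$. Then $\kappa\in V$ and $|\kappa|+|r|\le C\omega$. By (4.1), $\omega$ depends continuously on $t$ in $L^4$.

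Differentiate (2.8) in $x$, using $q_x=-r/q$:

$$-\kappa_x=\frac{r_s}q-\frac{Sr_x}{q^2}-\Big(\frac{2\kappa}{q^2}+\frac{Sr}{q^4}\Big)r,$$

$$\kappa_s=\frac{1-S^2}{q^3}r_x+\frac Sq\kappa_x+\frac{\kappa^2}q+\Big(\frac{3(1-S^2)r}{q^5}-\frac{S\kappa}{q^3}\Big)r .$$

Substituting the first equation into the second gives

$$(\kappa_s,-\kappa_x)=M\nabla r+r\mathbf c+\Big(\frac{\kappa^2}q,\,0\Big),\qquad M=\begin{pmatrix}q^{-3}&-Sq^{-2}\\-Sq^{-2}&q^{-1}\end{pmatrix}.$$

Here $|\mathbf c|\le C\omega$, and $M$ is elliptic because $\det M=(1-S^2)/q^4$.

Let $\zeta\in H^1(R)$ vanish on $s=1$. By (2.10), $\iint(\kappa_s,-\kappa_x)\cdot\nabla\zeta=0$. Integrate the term $\kappa^2\zeta_x/q$ by parts, using

$$(\kappa^2/q)_x=2\kappa\kappa_x/q+\kappa^2r/q^3,$$

and insert the formula for $\kappa_x$. We obtain

$$\iint(M\nabla r+r\mathbf c)\cdot\nabla\zeta+(\mathbf d\cdot\nabla r+c_0r)\zeta=0,\qquad|\mathbf d|\le C\omega,\quad|c_0|\le C\omega^2. \tag{7.1}$$

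The constants are locally uniform in $t$, and are uniform as $t\to0$.

The function $r$ is odd, and $r(x,1)=\mu\eta'\le0$ for $x>0$. So we may take $\zeta=r^+1_{R^+}$. The Poincaré and Sobolev inequalities give

$$\|\zeta\|_{H^1}^2\le C\iint\omega^2\zeta^2\le C\|\omega\|_{L^4(\{\zeta>0\})}^2\|\zeta\|_{H^1}^2. \tag{7.2}$$

Since $\|\omega\|_{L^4}\to0$ as $t\to0$, we have $r\le0$ in $R^+$ for small $t$. The set of $t$ with this property is closed.

Fix $t$ in this set. In (7.1) we have $\mathbf c,\mathbf d\in L^4$ and $c_0\in L^2$. In two dimensions, solutions of such equations are continuous, and nonnegative solutions satisfy Harnack's inequality [Se]. Since $r\not\equiv0$, it follows that $r<0$ in $R^+$.

If $t_n\to t$, then $r_n\to r$ in $L^2$. The indicator functions of $\{\zeta_n>0\}$ therefore tend to zero locally in measure. Hence $\|\omega_n\|_{L^4(\{\zeta_n>0\})}\to0$, and (7.2) gives $\zeta_n=0$ for large $n$. So the set is open, and (c) holds for all $t$. ∎

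## 8. Proof of Theorem 3

Now $U$ is continuous, and the index $n$ refers to $t_n$. We pass to subsequences freely. Extend $\psi_n$ by $1$ and $p_n$ by $\mu_n(y-1)$ above the fluid. The functions $\psi_n$ are $U_+$-Lipschitz. Theorem 2 bounds $a_n$ and $1/\mu_n$, and gives (6.1) uniformly in $n$.

**Step 1: the $p_n$ have a common modulus of continuity on $\{y\ge0\}$.** For $x>0$ and $s_1<s_2$, the equation $p_s=-v_x$ gives

$$\int_0^x\big(p(x',s_2)-p(x',s_1)\big)\,dx'=-\int_{s_1}^{s_2}v(x,s)\,ds\ge0 .$$

Dividing by $x$ and letting $x\to0$ shows that $p_n$ is nondecreasing up the line $x=0$.

By this and Theorem 1(c), every point is joined to infinity by two paths, with $p_n$ nonincreasing on one and nondecreasing on the other:

- From a point in the fluid, follow its streamline outwards. For the other path, follow it to $x=0$ and then go up.
- From a point above the fluid, go down to the surface and follow it outwards. For the other path, go straight up.

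Now use the Courant–Lebesgue argument. Consider concentric discs $B_\rho$, intersected with $\{y\ge0\}$. The paths show that, for $\rho<\rho'<1$,

$$(\operatorname{osc}_{B_\rho}p_n)^2\le(\operatorname{osc}_{\Gamma_{\rho'}}p_n)^2\le2\pi\rho'\int_{\Gamma_{\rho'}}|Dp_n|^2,$$

where $\Gamma_{\rho'}$ is the circular arc bounding $B_{\rho'}$, and the second inequality holds for a.e. $\rho'$. Divide by $\rho'$, integrate, and use (3.2). This gives $(\operatorname{osc}_{B_\rho}p_n)^2\le C/\log(1/\rho)$.

**Step 2: the limit solves (1.2).** We may assume that $\mu_n\to\mu\in(0,\mu_c]$, that $a_n\to a$, and that $(\psi_n,p_n)\to(\psi,p)$ locally uniformly. By Helly's theorem, $\eta_n\to\eta$ a.e. Choose $\eta$ even and right-continuous on $[0,\infty)$, so that $\Omega$ is open.

Each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. Each point outside $\overline\Omega$ with $x\ne0$ is eventually outside $\overline{\Omega_n}$. Such points are dense in $\{y>0\}\setminus\Omega$. Hence $\psi=1$ and $P:=p-\mu(y-1)=0$ on that set.

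The speeds $q_n=(U(\psi_n)^2-2p_n)^{1/2}$ have a common modulus of continuity on $\overline{\Omega_n}$. Their limit $q=(U(\psi)^2-2p)^{1/2}$ is continuous on $\overline\Omega$.

By (2.9), $\operatorname{div}(q_n^2D\theta_n)=0$. Near a point of $\Omega$ where $q>0$, the De Giorgi–Nash estimate [GT, Theorem 8.24] makes the $\theta_n$ equicontinuous. At a point where $q=0$, the $\mathbf u_n$ are equicontinuous because $|\mathbf u_n|=q_n$. Thus $\mathbf u_n\to\mathbf u$ locally uniformly in $\Omega$, and $|\mathbf u|=q$. Since $\partial\Omega$ has measure zero, bounded convergence gives (1.2).

We also have $a=\eta(0)$. Clearly $a\ge\eta(0)$. If the inequality were strict, then $\psi=1$ on the segment $x=0$, $\eta(0)<y-1<a$. On that segment, $\partial_y\psi_n=q_n$ tends to $(U(1)^2-2\mu(y-1))^{1/2}$. This limit is not identically zero, a contradiction.

**Step 3: a boundary estimate for $\theta_n$.** Suppose that $q_n\ge c>0$ on a region in $x>0$ reaching from the bed to the surface. Use the coordinates

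$$\sigma=x-y+\lambda_n(\psi_n),\qquad s=\psi_n,$$

where the functions $\lambda_n$ are uniformly Lipschitz. This map is injective, because $\sigma$ increases along streamlines. Its differential is uniformly bounded, and its Jacobian is $u_n+|v_n|\ge c$.

In these coordinates (2.9) becomes $(-p_s,p_\sigma)=M_n(\theta_\sigma,\theta_s)$, with $M_n$ uniformly elliptic. On $s=0$ we have $\theta=0$. On $s=1$, the function $g_n=p_\sigma$ satisfies

$$|g_n|=\frac{\mu_n|\eta_n'|}{1+|\eta_n'|}\le\mu_c .$$

By (2.10) in the variables $(\sigma,s)$,

$$\iint\big(M_n\nabla\theta_n-g_n(\sigma)e_2\big)\cdot\nabla\zeta=0$$

for localized test functions $\zeta$ vanishing on $s=0$. Reflect as in Lemma 4 and apply [GT, Theorem 8.24]. Since $|\theta_n|\le\pi/2$, this gives a uniform Hölder bound for $\theta_n$ up to $s=0$ and $s=1$, away from any lateral boundary of the region.

**Step 4: behaviour at infinity.** Since $q_n\le U(\psi_n)$,

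$$\int_0^{1+\eta_n}|\mathbf u_n-(U(\psi_n),0)|^2\,dy\le\int_0^12U(U-u_n)\,\partial_sh_n\,ds\le2U_+^2\,\eta_n(x). \tag{8.1}$$

The right side tends to zero as $|x|\to\infty$, uniformly in $n$. By equicontinuity, $q_n-U(\psi_n)\to0$ uniformly. Hence $q_n\ge U_-/2$ for $x>\ell$, with $\ell$ fixed.

Apply Step 3 with $\lambda_n=0$ on $\{\sigma>\ell\}$. It gives a common modulus of continuity for $\mathbf u_n$ on vertical sections with $x$ large. Then (8.1) gives the stated uniform convergence.

**Step 5: the alternatives.** By Theorem 1(c), $q_n$ attains its minimum on the crest line. If these minima tend to zero, then $q$ vanishes at some point $(0,y_*)\in\overline\Omega$. This is (i). In this case $\mu\eta(0)=\mu a\ge p(0,y_*)\ge U_-^2/2$, so $\eta$ is not a.e. zero.

Otherwise we may assume $q_n\ge c>0$ throughout the fluid. Since $\inf u_n\to0$, (3.1) gives $\sup|\eta_n'|\to\infty$.

Apply Step 3 with $\lambda_n=h_n(0,\cdot)$, whose Lipschitz constant is at most $1/c$. Now $\sigma=0$ on the crest line. Extended oddly in $x$, the coordinate $\sigma$ together with $s$ maps all of $\Omega_n$ onto $R$. There is no lateral boundary, so $\theta_n$ is bounded in $C^\alpha(\overline R)$.

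On the surface, $\sigma$ is comparable to arc length. The surfaces, parametrized by arc length from the crest, therefore converge in $C^1_{\rm loc}$ to a $C^{1,\alpha}$ curve. This curve is the free surface of $\Omega$.

Choose surface points at which $|\theta_n|\to\pi/2$. Near each of them, $|\theta_n|\ge\pi/4$ on an arc of fixed length. So $\eta_n$ is bounded below at these points, and by (6.1) they stay in a bounded set. The limiting curve thus has a vertical tangent. This is (ii), and again $\eta$ is not a.e. zero.

**Step 6: $\mu<\mu_c$.** For each wave, $\int|m|\le2U_+a_n$ and $\int_0^1\phi_s^2/h_s\,ds\ge\eta_n^2/(1+\eta_n)$. Multiply (3.5) by $(1-|x|/\ell)^+$ and integrate:

$$\mu_c\int(1-|x|/\ell)^+\frac{\eta_n^2}{1+\eta_n}\,dx\le(\mu_c-\mu_n)\,a_n\ell+\frac{2U_+a_n}\ell .$$

If $\mu=\mu_c$, let $n\to\infty$ and then $\ell\to\infty$. This gives $\eta=0$ a.e., contradicting Step 5.

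**Step 7: nonincreasing currents.** Let $U$ be nonincreasing, and fix a wave on the curve. We first show that $P\ge0$.

On almost every vertical line, $q^2=U(\psi)^2-2p$ is continuous and of bounded variation. On such a line, $D_2(q^{-2})\ge2q^{-4}D_2p\ge2q^{-4}D_2P$ as measures.

Let $\zeta\ge0$ in $H^1(\Omega)$ have bounded support and vanish near the surface. By (2.9) and (2.10), $\int_\Omega q^{-2}Dp\cdot D\zeta=0$. Integrating by parts in $y$, and dropping a nonnegative term on the bed, we get

$$\int_\Omega q^{-2}DP\cdot D\zeta=-\mu\int_\Omega q^{-2}D_2\zeta\ge2\mu\int_\Omega q^{-4}\zeta\,D_2P .$$

Suppose $k_*=\sup(-P)>0$, and take $\zeta=(-P-k)^+$ with $0<k<k_*$. Its support is bounded because $P\ge-\mu\eta$. The inequality gives

$$\|D\zeta\|\le C\|\zeta\|_{L^2(\{D\zeta\ne0\})}\le C\,\big|\{k<-P<k_*\}\big|^{1/4}\,\|D\zeta\|.$$

This is impossible for $k$ close to $k_*$. Hence $P\ge0$.

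The function $P_s=-v_x-\mu h_s=Sr/q-q\kappa-\mu h_s$ is continuous in $s$ with values in $L^2_{\rm loc}(\mathbb R)$, because $r,\kappa\in H^1$. Since $P\ge0$ and $P=0$ on $s=1$, we get $P_s\le0$ on $s=1$.

Differentiate $u^2+v^2+2\mu\eta=U(1)^2$ along the surface. This gives $uu_x=vP_s\ge0$ for $x>0$. So $u\ge q_c$ on the surface, where $q_c=(U(1)^2-2\mu a)^{1/2}$ is the speed at the crest.

By (3.1), it follows that $\cos\theta\ge q_c/U_+$ and $q\ge q_c$ throughout the fluid. Hence $\inf u\ge q_c^2/U_+$. Theorem 1(a) now forces $q_c\to0$ along the curve. In the limit $2\mu\eta(0)=U(1)^2$, so the speed vanishes at the crest. ∎
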